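\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ib}{ib}
\DeclareMathOperator{\wmlt}{wmlt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
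\newcommand{\nn}{n_{\ge 0}}
\newcommand{\ER}{\exists\RR}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Complexity of the Inertia Bound for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inertia bound of a graph $G$ is the least number of nonnegative
eigenvalues of a weighted adjacency matrix of $G$. It is an upper
bound for the independence number, and the complexity of computing
it has been an open problem. We show that the problem is complete
for the existential theory of the reals, with either real or
Hermitian weights. This remains true if we ask only whether the bound
is tight, for a graph of maximum degree $3$ and large girth whose
maximum independent set is given. We also show that for every fixed
$k\ge 2$ it is NP-hard to decide whether the bound is at most $k$,
even for graphs of independence number $2$. Both results carry over
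to the weak maximum likelihood threshold of a Gaussian graphical
model. Finally, we give graphs for which Hermitian weights improve on
real weights by a factor of at least $3/2$.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices and let $\FF$ be $\RR$ or
$\CC$. We write $\cW_\FF(G)$ for the set of Hermitian $n\times n$
matrices $A=[a_{xy}]$ over $\FF$ in which $a_{xy}=0$ unless $xy$ is
an edge of $G$. These are the \textit{weighted adjacency matrices} of
$G$. In particular, their diagonal entries are all zero. Each
question below has a real version and a complex version, and we treat
the two together.

\begin{definition}
For a Hermitian matrix or form $A$, let $\nn(A)$ be the number of
nonnegative eigenvalues of $A$. The \textit{inertia bound} of $G$
over $\FF$ is
\[
\ib_\FF(G)=\min\{\nn(A):\ A\in\cW_\FF(G)\}.
\]
\end{definition}

An independent set indexes a zero principal submatrix, so the
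independence number satisfies
\[
\alpha(G)\le\ib_\CC(G)\le\ib_\RR(G).
\]
The inequality is due to Cvetkovi\'c~\cite{Cv} for the ordinary
adjacency matrix. Real weights are used in~\cite{CF} and Hermitian
weights in~\cite{WEA}. We call the bound \textit{tight} over $\FF$ if
$\ib_\FF(G)=\alpha(G)$. Godsil asked whether the bound is always
tight. It is tight for graphs on at most $10$ vertices~\cite{EG}, but
Sinkovic~\cite{Si} showed that the real bound is not tight for the
Paley graph on $17$ vertices. Much larger gaps have since been found
in \cite{KW}, \cite{TZE}, \cite{CZ}.

Less is known about finding the best weights. For the other classical
spectral bound on $\alpha(G)$, the ratio bound, they are given by a
semidefinite program. Kwan and Wigderson~\cite{KW} point out that no
comparable method is known for the inertia bound, and Gao, Ma and
Pikhurko~\cite{GMP} record its computational complexity as open. (A
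different optimization problem, for inertia-type bounds on graph
powers, is studied in~\cite{AHM}.) The hardness of computing
$\alpha(G)$ does not decide the matter, as the ratio bound shows.

\begin{question}[Inertia Bound Problem]
Given a graph $G$ and an integer $k$, how hard is it to decide
whether $\ib_\FF(G)\le k$?
\end{question}

We answer this question over both fields. Our starting point is the
method of Barrett, Hall and Loewy~\cite{BHL} for the inverse inertia
problem, in which the diagonal is unrestricted. They count positive
and negative eigenvalues separately, charge one of each to the star
at each vertex of a chosen set, and then work with the matrix that
remains. This underlies both their Stars and Stripes Lemma and their
cut-vertex formula. When the diagonal is zero and the chosen set is
independent, the count is exact.

\begin{lemma}[Star Lemma]
\label{Lstar}
Let
\[
A=\begin{bmatrix}0&B\\B^*&C\end{bmatrix}
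\]
be Hermitian, with a zero block of order $s$, and let $C_0$ be the
restriction of the form $C$ to $\ker B$. Then $\nn(A)=s+\nn(C_0)$.
\end{lemma}

As a statement about bordered matrices this is classical~\cite{CC}.
For us it says that each star adds one to $\nn$ and imposes one
linear equation on its leaves. We use these equations to make many
copies of a single configuration of vectors. The second lemma
describes what a graph can require of such a configuration.

\begin{definition}
Let $(p_x)_{x\in X}$ be vectors in $\FF^d$ and let $S,T\subseteq X$
be disjoint. A Hermitian $d\times d$ matrix $Q$ over $\FF$
\textit{separates} $S$ from $T$ if $p_x^*Qp_x>0$ for all $x\in S$ and
$p_x^*Qp_x<0$ for all $x\in T$.
\end{definition}

\begin{lemma}[Separation Lemma]
\label{Lsep}
Let $P$ be a matrix with columns $p_x\in\FF^d$, $x\in V(G)$, and
suppose that some $A\in\cW_\FF(G)$ is negative definite on $\ker P$.
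If $S$ and $T$ are disjoint sets of vertices with no edge between
them, then some $Q$ separates $S$ from $T$.
\end{lemma}

This is a form of the relation between quadrics and stresses of
complete bipartite frameworks, due to Bolker and Roth~\cite{BR} and,
for semidefinite stresses, to Connelly and Gortler~\cite{CG}. Both
lemmas are proved in Section~\ref{S2}.

Recall that $\ER$ is the class of problems reducible in polynomial
time to the solvability, over $\RR$, of a system of polynomial
equations and inequalities with integer coefficients. It contains NP.
Our main result is the following.

\begin{theorem}
\label{Tmain}
Let $\FF$ be $\RR$ or $\CC$.
\begin{enumerate}
\item
Deciding whether $\ib_\FF(G)\le k$, given $G$ and $k$, is
$\ER$-complete. For each fixed $\gamma$ it remains $\ER$-hard when
$G$ has maximum degree $3$ and girth at least $\gamma$,
$k=\alpha(G)$, and a maximum independent set is supplied.
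\item
For each fixed $k\ge2$, deciding whether $\ib_\FF(G)\le k$ is
NP-hard, even when $\alpha(G)=2$ and the complement of $G$ has
bounded degree.
\end{enumerate}
\end{theorem}

The degree $3$ in Claim 1 cannot be lowered, because the bound is
tight for every graph of maximum degree at most $2$
(Example~\ref{Edeg2}). The range $k\ge2$ in Claim 2 cannot be
extended, because $\ib_\FF(G)=1$ exactly when $G$ is complete.

The same problem has arisen separately in statistics. The
\textit{weak maximum likelihood threshold} $\wmlt(H)$ of Gross and
Sullivant~\cite{GS} is the least number of observations for which the
maximum likelihood estimate in the centered Gaussian graphical model
on $H$ exists with positive probability. Bernstein et
al.~\cite{BDGNST} proposed a description of the graphs of weak
threshold $2$ that would make this parameter NP-hard. We will see
that $\wmlt(H)=\ib_\RR(\overline H)$, which gives hardness without
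that conjecture.

\begin{corollary}
\label{Cwmlt}
Deciding whether $\wmlt(H)\le k$ is $\ER$-complete. For each fixed
$k\ge2$ it is NP-hard, even for triangle-free graphs of bounded
degree.
\end{corollary}

In Section~\ref{S3} we attach a graph to any list of separation
requirements, and show that its inertia bound is tight exactly when
one configuration meets all of them. In Section~\ref{S4} we encode
the realizability of oriented matroids by such lists. This proves
Claim 1, and also shows that optimal integer weights may need
$2^{\Omega(n^{1/3})}$ digits. Claim 2 is proved in Section~\ref{S5}.
In Section~\ref{S6} we compare the two fields and pose some
questions.

We use the following notation and conventions.
\begin{itemize}
\item $\overline G$ is the complement of $G$, and $N(v)$ is the set
of neighbors of $v$.
\item $K_n$ and $C_n$ are the complete graph and the cycle on $n$
vertices.
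\item Over $\RR$, Hermitian means symmetric and unitary means
orthogonal.
\item The form on the zero space is considered negative definite.
\end{itemize}

Two standard facts will be needed throughout.

\begin{proposition}
\label{Pequiv}
Let $A$ be a Hermitian $n\times n$ matrix over $\FF$ and let
$k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\nn(A)\le k$.
\item[(b)] $A=P^*P-N$ for some $P\in\FF^{k\times n}$ and some
positive definite $N$.
\item[(c)] $A$ is negative definite on $\ker P$ for some
$P\in\FF^{k\times n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A=\sum\lambda_iu_iu_i^*$ with the $u_i$ orthonormal. Given
(a), choose $P$ with
$P^*P=\sum_{\lambda_i\ge0}(\lambda_i+1)u_iu_i^*$; this gives (b).
Clearly (b) implies (c). Given (c), the span of the $u_i$ with
$\lambda_i\ge0$ meets $\ker P$ only in $0$, so its dimension is at
most $k$.
\end{proof}

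\begin{proposition}
\label{Popen}
Let $A\in\cW_\FF(G)$. A sufficiently small change in the edge weights
does not increase $\nn(A)$. If $D$ is an invertible diagonal matrix
over $\FF$, then $D^*AD\in\cW_\FF(G)$ and $\nn(D^*AD)=\nn(A)$.
\end{proposition}

\begin{proof}
Negative eigenvalues stay negative under a small perturbation. The
second statement is Sylvester's law of inertia.
\end{proof}

\section{The inertia bound of a graph}
\label{S2}

\begin{proof}[Proof of the Star Lemma]
Let $r=\rank B$. After a change of basis in each of the two blocks we
may assume that $B=\begin{bmatrix}I_r&0\\0&0\end{bmatrix}$. Then $A$
is congruent to the direct sum of a zero matrix of order $s-r$ and
\[
\begin{bmatrix}
0&I_r&0\\ I_r&C_1&C_2\\ 0&C_2^*&C_0
\end{bmatrix}.
\]
The identity blocks clear $C_1$, $C_2$ and $C_2^*$ by a congruence
that leaves $C_0$ unchanged. What remains is the direct sum of $C_0$
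and a matrix with $r$ positive and $r$ negative eigenvalues. Hence
$\nn(A)=(s-r)+r+\nn(C_0)$.
\end{proof}

\begin{proof}[Proof of the Separation Lemma]
Suppose that no $Q$ separates $S$ from $T$. The conditions on $Q$ are
strict linear inequalities, so by Gordan's theorem there are numbers
$\lambda_x\ge0$, $x\in S\cup T$, not all zero, with
\[
\sum_{x\in S}\lambda_xp_xp_x^*=\sum_{x\in T}\lambda_xp_xp_x^*.
\]
Let $D_S$ be the diagonal $n\times n$ matrix with entries
$\sqrt{\lambda_x}$ on $S$ and $0$ elsewhere, and define $D_T$
likewise. Then $(PD_S)(PD_S)^*=(PD_T)(PD_T)^*$, so $PD_S=PD_TU$ for
some unitary matrix $U$ over $\FF$. Put $Y=D_S-D_TU$.

For $x\in S\cup T$, row $x$ of $Y$ has length $\sqrt{\lambda_x}$, and
all other rows are zero. Thus $Y\ne0$. The columns of $Y$ lie in
$\ker P$, so $\tr(Y^*AY)<0$.

On the other hand, the rows of $Y$ indexed by $S$ are mutually
orthogonal, as are those indexed by $T$. A nonzero entry of $YY^*$
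therefore lies on the diagonal or in a position joining $S$ to $T$.
The matrix $A$ vanishes in all these positions, so
$\tr(Y^*AY)=\tr(AYY^*)=0$, a contradiction.
\end{proof}

In the other direction, vectors that are nearly orthogonal on the
non-edges give a good weighting.

\begin{proposition}
\label{Pdominant}
Let $H$ be a graph with unit vectors $p_x\in\FF^k$, $x\in V(H)$, such
that $\sum_{y\in N(x)}|p_x^*p_y|<1$ for every $x$. Then
$\ib_\FF(\overline H)\le k$.
\end{proposition}

\begin{proof}
Let $N$ agree with $P^*P$ on the diagonal and on the edges of $H$,
and be zero elsewhere. Then $N$ is positive definite by Gershgorin's
theorem, and $P^*P-N\in\cW_\FF(\overline H)$. Apply
Proposition~\ref{Pequiv}.
\end{proof}

\begin{observation}
\label{Owmlt}
For every graph $H$, $\wmlt(H)=\ib_\RR(\overline H)$.
\end{observation}

\begin{proof}
For a matrix $P\in\RR^{k\times n}$ of $k$ observations, the maximum
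likelihood estimate exists if and only if some positive definite $N$
agrees with $P^TP$ on the diagonal and on the edges of $H$
(\cite{De}; see also~\cite{GS}). This says that
$P^TP-N\in\cW_\RR(\overline H)$. The set of such $P$ is open, so it
has positive probability exactly when it is nonempty. By
Proposition~\ref{Pequiv}, this happens exactly when
$\ib_\RR(\overline H)\le k$.
\end{proof}

Corollary~\ref{Cwmlt} is thus a consequence of Theorem~\ref{Tmain}.
We next apply the Star Lemma to a single vertex of degree $2$. The
operation involved is a familiar one for independent sets.

\begin{definition}
Let $v$ be a vertex of $G$ and let $N(v)$ be the disjoint union of
$N_1$ and $N_2$. To \textit{split} $v$ is to replace it by a path
$v_1uv_2$, joining $v_1$ to $N_1$ and $v_2$ to $N_2$.
\end{definition}

\begin{proposition}[The splitting formula]
\label{Psplit}
If $G'$ is obtained from $G$ by splitting a vertex, then
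\[
\alpha(G')=\alpha(G)+1\quad\text{and}\quad
\ib_\FF(G')=\ib_\FF(G)+1.
\]
\end{proposition}

\begin{proof}
Given an independent set of $G$, replace $v$ by $v_1$ and $v_2$ if it
is present, and otherwise add $u$. Conversely, an independent set of
$G'$ either contains both $v_1$ and $v_2$, which can be replaced by
$v$, or contains at most one of $v_1,u,v_2$, which can be deleted.
This proves the first formula.

By Proposition~\ref{Popen}, in computing $\ib_\FF(G')$ we need only
consider matrices $A'$ with $a'_{uv_1}=1$ and $a'_{uv_2}=-1$. Apply
the Star Lemma with the zero block at $u$. The kernel is given by
$\xi_{v_1}=\xi_{v_2}$, and we call this common coordinate $\xi_v$.
Since $v_1$ and $v_2$ are not adjacent, the restricted form is given
by a matrix $A\in\cW_\FF(G)$. Every such $A$ arises in this way, and
$\nn(A')=1+\nn(A)$.
\end{proof}

A split with $|N_1|=1$ subdivides an edge twice.

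\begin{example}
\label{Edeg2}
The adjacency matrix of $K_n$ has one nonnegative eigenvalue, so the
bound is tight for $K_n$. It is tight for $C_4$, by putting weight
$1$ on a perfect matching. Every path or cycle arises from $K_1$,
$K_2$, $K_3$ or $C_4$ by splitting, and both $\alpha$ and $\ib_\FF$
are additive on components. The bound is therefore tight for all
graphs of maximum degree at most $2$.
\end{example}

\section{The graph of a separation system}
\label{S3}

\begin{definition}
A \textit{separation system} $\cT$ on a finite set $X$ is a list of
\textit{tests} $(S_t,T_t)$, $1\le t\le m$, each a pair of disjoint
subsets of $X$. Vectors $(p_x)_{x\in X}$ in $\FF^d$ \textit{realize}
$\cT$ if for every $t$ some matrix $Q_t$ separates $S_t$ from $T_t$.
\end{definition}

We cannot impose all the tests by simply deleting edges from the
complete graph on $X$, since together they might delete every edge.
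Instead each test receives its own copy of the points it involves,
and a star ties the copies of each point together.

\begin{definition}
Let $\cT$ be a separation system on $X$ and let $d\ge2$. The graph
$G_d(\cT)$ has \textit{centers} $r_1,\ldots,r_d$ and $c_x$ for
$x\in X$, \textit{point vertices} $x\in X$, and \textit{test
vertices} $(x,t)$ for $x\in S_t\cup T_t$. Its edges are as follows.
\begin{itemize}
\item Each $r_i$ is joined to every point vertex.
\item Each $c_x$ is joined to $x$ and to every vertex $(x,t)$.
\item Distinct vertices $(x,t)$ and $(y,t)$ are joined if $x$ and $y$
both lie in $S_t$ or both lie in $T_t$.
\item Vertices $(x,t)$ and $(y,t')$ are joined whenever $t\ne t'$.
\end{itemize}
\end{definition}

\begin{observation}
\label{Oalpha}
The $d+|X|$ centers form a maximum independent set of $G_d(\cT)$.
\end{observation}

\begin{proof}
The centers are independent. An independent set that contains some
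$r_i$ contains no point vertex, and for each $x$ it meets the clique
formed by $c_x$ and the vertices $(x,t)$ at most once. Its size is
thus at most $d+|X|$. An independent set that contains no $r_i$ meets
each edge $c_xx$ at most once and contains at most two test vertices,
so its size is at most $|X|+2\le|X|+d$.
\end{proof}

\begin{theorem}
\label{Tsystem}
The inertia bound of $G_d(\cT)$ is tight over $\FF$ if and only if
$\cT$ can be realized in $\FF^d$. Moreover, if
$A\in\cW_\FF(G_d(\cT))$ has $\nn(A)=d+|X|$, then the vectors
$p_x=(a_{r_1x},\ldots,a_{r_dx})^T$ realize $\cT$.
\end{theorem}

\begin{proof}
Call $A\in\cW_\FF(G_d(\cT))$ \textit{normalized} if, for each $x$,
row $c_x$ has entry $-1$ at $x$ and entry $1$ at each $(x,t)$. Let
$A$ be normalized, define $p_x$ as in the statement, and partition
$A$ as in the Star Lemma with the zero block on the centers. The
equations of $\ker B$ are
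\[
\sum_{x\in X}\xi_xp_x=0
\quad\text{and}\quad
\xi_x=\sum_t\xi_{(x,t)}\ \ (x\in X).
\]
The second set of equations eliminates the coordinates $\xi_x$. Put
\[
\sigma_t=\sum_{x\in S_t}\xi_{(x,t)}p_x,\qquad
\tau_t=\sum_{x\in T_t}\xi_{(x,t)}p_x.
\]
Then $\ker B$ is identified with the space
\[
\mathcal K=\Bigl\{\xi:\ \sum_t(\sigma_t+\tau_t)=0\Bigr\}
\]
of vectors indexed by the test vertices. Point vertices are adjacent
only to centers, so the form on $\mathcal K$ is given by the
principal submatrix $A_0$ of $A$ on the test vertices. By the Star
Lemma,
\begin{equation}
\label{eqK}
\nn(A)=d+|X|
\iff A_0\text{ is negative definite on }\mathcal K.
\end{equation}

\medskip\noindent
\textit{Forward implication.}
Let $\nn(A)=d+|X|$. By Proposition~\ref{Popen} we may make the
weights at each $c_x$ nonzero, and then normalize $A$ by scaling at
the vertices $c_x$ and $(x,t)$. Neither step changes the vectors
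$p_x$, and $\nn(A)$ cannot fall below the independence number.

Fix a test $t$, and let $P_t$ be the matrix with columns $p_x$,
$x\in S_t\cup T_t$. A vector supported on the vertices of test $t$
belongs to $\mathcal K$ exactly when it belongs to $\ker P_t$. By
\eqref{eqK}, the principal submatrix of $A$ on these vertices is
negative definite on $\ker P_t$. The subgraph they induce has no edge
from the copy of $S_t$ to the copy of $T_t$, so the Separation Lemma
provides $Q_t$.

\medskip\noindent
\textit{Reverse implication.}
Let the vectors $p_x$ and matrices $Q_t$ be given. Use the $p_x$ as
the weights at $r_1,\ldots,r_d$, and use normalized weights at each
$c_x$. It remains to choose $A_0$. Consider the Hermitian form
\[
h(\xi)=\re\Bigl[\Bigl(\sum_t(\sigma_t+\tau_t)\Bigr)^{\!*}
\Bigl(\sum_tQ_t(\sigma_t-\tau_t)\Bigr)\Bigr].
\]
It vanishes on $\mathcal K$. On vectors supported in test $t$ it
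equals
\[
\re\bigl[(\sigma_t+\tau_t)^*Q_t(\sigma_t-\tau_t)\bigr]
=\sigma_t^*Q_t\sigma_t-\tau_t^*Q_t\tau_t.
\]
Hence the matrix of $h$ is zero between $(x,t)$ and $(y,t)$ when
$x\in S_t$ and $y\in T_t$, and these are the only non-adjacent pairs
of test vertices. Its diagonal entry at $(x,t)$ is $p_x^*Q_tp_x$ for
$x\in S_t$ and $-p_x^*Q_tp_x$ for $x\in T_t$, which is positive in
both cases.

Let $A_0$ be the matrix of $h$ with its diagonal replaced by zeros.
Then $A\in\cW_\FF(G_d(\cT))$, and for nonzero $\xi\in\mathcal K$,
\[
\xi^*A_0\xi=-\sum_{(x,t)}|p_x^*Q_tp_x|\,|\xi_{(x,t)}|^2<0.
\]
The bound is tight by \eqref{eqK} and Observation~\ref{Oalpha}.
\end{proof}

\begin{example}
\label{E22}
Let $|X|=4$ and let $\cT$ consist of the three partitions of $X$ into
two pairs. Then $G=G_2(\cT)$ has $22$ vertices and $\alpha(G)=6$. A
real realization would consist of four distinct points of the real
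projective line. One of the partitions alternates around this circle,
while a binary quadratic form changes sign on it at most twice. Hence
$\ib_\RR(G)\ge7$.

Over $\CC$, take the vectors $(1,z)^T$ with $z=0$ or $z^3=1$. Each
partition is cut out by a straight line in the $z$-plane, and every
real affine function of $z$ is the value at $(1,z)^T$ of a Hermitian
form. Hence $\ib_\CC(G)=6$.
\end{example}

\section{Sign matrices and the existential theory of the reals}
\label{S4}

The \textit{sign rank} of a matrix $M=[m_{ij}]$ with entries $\pm1$
is the least rank of a real matrix whose entries have the signs
$m_{ij}$. We start from the following theorem; see~\cite{BLSWZ} for
oriented matroids.

\begin{theorem}[Mn\"ev \cite{Mn}, Shor \cite{Sh}]
\label{Tmnev}
It is $\ER$-complete to decide whether a uniform oriented matroid of
rank $3$ can be realized by vectors in $\RR^3$.
\end{theorem}

Its consequence for sign rank is known \cite{BFGJK}, \cite{BK}. We
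give the argument because we will use it again.

\begin{corollary}
\label{Csign}
It is $\ER$-hard to decide whether a $\pm1$ matrix whose first row is
positive has sign rank at most $3$.
\end{corollary}

\begin{proof}
A uniform oriented matroid of rank $3$ on $q$ elements has
$q(q-1)+2$ topes. They determine it, and they can be listed in
polynomial time by filling in the two zeros of each cocircuit. Let
$M$ have the topes as its rows. A realization shows that $M$ has sign
rank at most $3$.

Conversely, suppose that $m_{ij}=\sgn\ell_i(y_j)$ for vectors
$y_j\in\RR^3$ and linear functionals $\ell_i$. Then each row of $M$
is the sign vector of a region cut out by the planes $y_j^\perp$.
Since $q$ planes through the origin cut out at most $q(q-1)+2$
regions, there are no other regions, and the $y_j$ realize the
oriented matroid. Finally, negating columns does not change the sign
rank, so the first row can be made positive.
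\end{proof}

To pass from quadrics to linear functionals we add a few auxiliary
points. Put
\[
(d,|Z|)=(3,3)\ \text{ if }\FF=\RR,\qquad
(d,|Z|)=(2,1)\ \text{ if }\FF=\CC.
\]
In both cases the Hermitian $d\times d$ matrices over $\FF$ form a
real vector space of dimension $|Z|+3$.

\begin{definition}
Let $M$ be a $\pm1$ matrix with $q$ columns. The separation system
$\cT_M$ on $\{1,\ldots,q\}\cup Z$ has one test for each row $i$ and
each subset $Z'\subseteq Z$, namely
\[
\bigl(\{j:\ m_{ij}=1\}\cup Z',\ \
\{j:\ m_{ij}=-1\}\cup(Z\setminus Z')\bigr).
\]
\end{definition}

\begin{proposition}
\label{Psign}
Let $M$ have a positive first row. Then $\cT_M$ can be realized in
$\FF^d$ if and only if $M$ has sign rank at most $3$.
\end{proposition}

\begin{proof}
Given vectors $p_z$, $z\in Z$, let $E$ be the real linear map
$Q\mapsto(p_z^*Qp_z)_{z\in Z}$ from Hermitian matrices to $\RR^Z$.

\medskip\noindent
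\textit{Forward implication.}
Take a realization and fix a row $i$. The images under $E$ of the
$2^{|Z|}$ separating matrices for this row meet every open orthant of
$\RR^Z$. Every nonzero linear functional is therefore negative on one
of them. It follows that these images span $\RR^Z$ and have $0$ in
their convex hull. Thus $\dim\ker E=3$, and some convex combination
$Q_i$ of the separating matrices lies in $\ker E$. This combination
still satisfies $\sgn(p_j^*Q_ip_j)=m_{ij}$ for all $j$. Since all the
$Q_i$ lie in $\ker E$, the real matrix $[p_j^*Q_ip_j]$ has rank at
most $3$.

\medskip\noindent
\textit{Reverse implication.}
Let $m_{ij}=\sgn\ell_i(y_j)$ with $y_j\in\RR^3$. Take $\ell_1$ as the
first coordinate and scale each $y_j$ by a positive number, so that
\[
y_j=(1,s_j,t_j)^T,\qquad \ell_i(y_j)=a_i+b_is_j+c_it_j.
\]
If $\FF=\RR$, let $p_j=y_j$, assign to $Z$ the vectors $(0,1,0)^T$,
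$(0,0,1)^T$, $(0,1,1)^T$, and let $Q_i$ be the form
\[
u_0(a_iu_0+b_iu_1+c_iu_2).
\]
If $\FF=\CC$, let $p_j=(1,s_j+t_j\sqrt{-1})^T$, assign to $Z$ the
vector $(0,1)^T$, and let $Q_i$ be the form
\[
a_i|u_0|^2+b_i\re(\overline u_0u_1)+c_i\im(\overline u_0u_1).
\]
In both cases $p_j^*Q_ip_j=\ell_i(y_j)$ and $E(Q_i)=0$. Also $E$ is
onto, as is seen from the forms $u_1^2,u_2^2,u_1u_2$ in the first
case and $|u_1|^2$ in the second. Small perturbations of $Q_i$
therefore produce every pattern of signs on $Z$ while keeping the
signs at the $p_j$.
\end{proof}

\begin{proof}[Proof of Claim 1 of Theorem~\ref{Tmain}]
For $k<n$ we have $\ib_\FF(G)\le k$ if and only if there are
$A\in\cW_\FF(G)$ and $Y\in\FF^{n\times(n-k)}$ with $Y^*AY=-I$. This
is a system of cubic equations of polynomial size in real unknowns,
so the problem is in $\ER$.

Let $M$ be as in Corollary~\ref{Csign}. The graph $G_d(\cT_M)$ can be
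built in polynomial time. By Theorem~\ref{Tsystem} and
Proposition~\ref{Psign}, its inertia bound is tight over $\FF$ if and
only if $M$ has sign rank at most $3$. Observation~\ref{Oalpha}
supplies a maximum independent set.

While there is a vertex of degree $D\ge4$, split it with $|N_1|=2$.
The new vertices have degrees $3$, $2$ and $D-1$, and no other degree
changes, so after polynomially many steps the maximum degree is $3$.
Then subdivide each edge $2\gamma$ times by further splits. By
Proposition~\ref{Psplit} these operations do not change
$\ib_\FF-\alpha$, and its proof carries the maximum independent set
along.
\end{proof}

By Proposition~\ref{Popen}, the real bound is always attained with
rational weights, and hence with integer weights. These may have to
be very large.

\begin{corollary}
\label{Cdigits}
For infinitely many $n$ there is a graph $G$ on $n$ vertices with
$\ib_\RR(G)=\alpha(G)$ such that every integer matrix attaining the
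bound has an entry with $2^{\Omega(n^{1/3})}$ digits.
\end{corollary}

\begin{proof}
Goodman, Pollack and Sturmfels~\cite{GPS} showed that, for some $c>0$
and arbitrarily large $q$, there are $q$ points in general position
in the plane such that every integer configuration of the same order
type has a coordinate of absolute value at least $2^{2^{cq}}$. Let
$M$ be the matrix of topes of such a configuration, with the positive
tope first, and let $G=G_3(\cT_M)$. Then $n=O(q^3)$ and the bound is
tight.

Suppose it is attained with integer weights of absolute value at most
$W\ge2$. By Theorem~\ref{Tsystem}, $\cT_M$ is realized by integer
vectors $p_x$ with entries bounded by $W$. By Cramer's rule, $\ker E$
has a basis of three integer matrices with entries of size
$W^{O(1)}$. Evaluating these forms at $p_j$ gives a vector
$y_j\in\ZZ^3$ of size $W^{O(1)}$. The proofs of
Proposition~\ref{Psign} and Corollary~\ref{Csign} show that the $y_j$
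realize the oriented matroid.

A vertex of the polyhedron $\{\ell:\ \ell(y_j)\ge1\text{ for all }j\}$
gives an integer functional $\ell$ of size $W^{O(1)}$ that is
positive on every $y_j$. Choose two coordinates that form a basis
together with $\ell$. In these coordinates the points $y_j/\ell(y_j)$
have the given order type, up to a reflection. Clearing denominators
gives an integer configuration of size $W^{O(q)}$, so
$\log W=\Omega(2^{cq}/q)$.
\end{proof}

\section{Graphs with independence number two}
\label{S5}

Each copying star raises the inertia bound by one, so the graphs of
Section~\ref{S3} cannot be used when $k$ is fixed. In this section we
copy only an integer, the degree of a map supplied by the Separation
Lemma. Using antipodal maps to bound graph parameters goes back to
Lov\'asz~\cite{L}. Bounded winding numbers were used to prove
hardness of coloring problems by Krokhin, Opr\v sal, Wrochna and
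\v Zivn\'y~\cite{KOWZ}. We reduce from the following problem.

\begin{theorem}[Austrin, Guruswami, H{\aa}stad \cite{AGH}]
\label{Tagh}
For each fixed $g\ge1$ it is NP-hard to distinguish the
$(2g+1)$-uniform hypergraphs having a $2$-coloring with at least $g$
vertices of each color in every edge from those in which every
$2$-coloring has a monochromatic edge.
\end{theorem}

Let $\EE_k(\FF)$ be the real vector space of Hermitian $k\times k$
matrices over $\FF$ of trace zero, with the Frobenius norm. Its
dimension is $\binom{k+1}2-1$ over $\RR$ and $k^2-1$ over $\CC$. Fix
$\FF$ and $k\ge2$, call this dimension $e$, and identify $\EE_k(\FF)$
isometrically with $\RR^e$. Note that $e\ge2$.

\begin{observation}
\label{Oeigen}
Let $Y,Y'\in\EE_k(\FF)$ have norm $1$, and let $p,p'$ be unit
eigenvectors for their largest eigenvalues. Then
$|p^*p'|\le\frac k2\|Y+Y'\|$.
\end{observation}

\begin{proof}
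Let the largest eigenvalues be $\lambda$ and $\lambda'$. The positive
eigenvalues of $Y$ have sum at most $(k-1)\lambda$, and the absolute
values of the negative ones have the same sum. Hence
$1\le(k-1)\lambda^2+(k-1)^2\lambda^2$, which gives $\lambda\ge1/k$.
Likewise $\lambda'\ge1/k$. Now use
$p^*(Y+Y')p'=(\lambda+\lambda')p^*p'$.
\end{proof}

Set
\[
\Delta=6\cdot3^e,\qquad \eta=\frac1{k\Delta},\qquad
L=\bigl\lceil2\sqrt e/\eta\bigr\rceil.
\]
A \textit{cell} will mean a closed unit cube of the integer grid in
$\RR^e$. We triangulate the cells in the standard way, by the
simplices whose vertices form a monotone lattice path from the lowest
corner to the highest. This triangulation is invariant under integer
translations and under $y\mapsto-y$. Let $\Sigma$ be the boundary of
$[-L,L]^e$, let $b$ be the number of its $(e-1)$-simplices, and fix
$g$ with $2g+1>b$.

\begin{definition}
A \textit{zero-sum system} is a finite list of equations
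$\sum_{i\in J}w_i=0$, each with $|J|=2$ or $|J|=2g+2$, in which every
unknown occurs in one, two or three equations.
\end{definition}

\begin{proposition}
\label{Pzerosum}
It is NP-hard to distinguish the zero-sum systems with a solution in
$\{-1,1\}$ from those with no solution in odd integers of absolute
value at most $b$.
\end{proposition}

\begin{proof}
Take a hypergraph as in Theorem~\ref{Tagh}, without isolated
vertices. Introduce an unknown $w_i$ for each vertex. For each edge
$F$, introduce an unknown $w_F$ and the equation
$w_F+\sum_{i\in F}w_i=0$. A balanced coloring gives a solution in
$\{-1,1\}$. Given a solution in odd integers bounded by $b$, color
each vertex by its sign. No edge $F$ is monochromatic, since that
would give $|w_F|\ge2g+1>b$.

To limit occurrences, replace an unknown that occurs $j$ times by a
chain $w^1,\ldots,w^{2j-1}$ with equations $w^l+w^{l+1}=0$, and use
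$w^1,w^3,\ldots,w^{2j-1}$ for the $j$ occurrences.
\end{proof}

We next build a space for each equation. For $y\ne0$ in $\RR^e$
define
\[
\phi_{\pm1}(y)=(\pm y_1,y_2,\ldots,y_e)/\|y\|.
\]
On $\Sigma$ these are odd maps to the unit sphere $S^{e-1}$, of
degrees $\pm1$.

\begin{lemma}
\label{Ltorus}
For $s\in\{2,2g+2\}$ there are an integer $R$ and lattice points
$z_1,\ldots,z_s$ of the torus $(\RR/R\ZZ)^e$ with the following
properties.
\begin{enumerate}
\item[(a)] The cubes $z_j+[-L-4,L+4]^e$ are embedded and disjoint.
\item[(b)] Let $W_s$ be the torus with the open cubes $z_j+(-L,L)^e$
removed. For each $\eps\in\{-1,1\}^s$ with sum $0$ there is a map
$\Phi_\eps:W_s\to S^{e-1}$ that varies by at most $\eta$ on each cell
of $W_s$ and satisfies $\Phi_\eps(z_j+y)=\phi_{\eps_j}(y)$ for
$y\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct rational points $\zeta_1,\ldots,\zeta_s$ of
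$(\RR/\ZZ)^e$, and $\rho>0$ such that the boxes
$\zeta_j+[-\rho,\rho]^e$ are embedded and disjoint. On box $j$, with
its center removed, put $\Psi_\eps(\zeta_j+y)=\phi_{\eps_j}(y)$. The
complement of the open boxes is a compact connected oriented
$e$-manifold, and $\Psi_\eps$ has total degree $0$ on its boundary.
By Hopf's extension theorem, $\Psi_\eps$ extends continuously over
it.

Now scale by a large integer $R$ for which every $z_j=R\zeta_j$ is a
lattice point, and put $\Phi_\eps(x)=\Psi_\eps(x/R)$. Property (a)
and the boundary values hold once $R\rho\ge L+4$. If a cell of $W_s$
lies in a scaled box, then any two of its points $z_j+y$ and $z_j+y'$
satisfy
\[
\|\phi_{\eps_j}(y)-\phi_{\eps_j}(y')\|
\le\frac{2\|y-y'\|}{\|y\|}\le\frac{2\sqrt e}{L}\le\eta.
\]
Before scaling, every other cell has diameter $\sqrt e/R$ and stays
at distance at least $\rho/2$ from all the $\zeta_j$. The finitely
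many maps $\Psi_\eps$ are uniformly continuous there, so (b) holds
for large $R$.
\end{proof}

The order of the choices matters here. The size $L$ of the holes was
fixed before $g$, and only $R$ depends on $g$. All these constants
depend on $k$ and $\FF$ alone.

\begin{definition}
\label{DH}
Given a zero-sum system, form a complex $K$ as follows. Take a copy
$\Sigma_i$ of $\Sigma$ for each unknown $w_i$. For each equation in
$s$ unknowns take a copy of $W_s$, and glue its $s$ boundary
components by translation to the corresponding $\Sigma_i$.

The graph $H$ has vertices $x^+$ and $x^-$ for each lattice point $x$
of $K$, except that for $x\in\Sigma_i$ we identify $x^-$ with
$(-x)^+$, where $-x$ is the opposite point of $\Sigma_i$. We join
$x^+$ to $y^-$ whenever $x$ and $y$, possibly equal, are corners of a
common cell of $K$.
\end{definition}

\begin{observation}
\label{OH}
The graph $H$ has no loops, no triangles, and maximum degree at most
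$\Delta$. In particular $\alpha(\overline H)=2$.
\end{observation}

\begin{proof}
A vertex has at most two names. A lattice point lies in at most three
copies of the $W_s$, and in each it shares a cell with at most $3^e$
lattice points. This gives the bound on the degree.

Both traversing an edge and changing names reverse the superscript,
so a closed walk of length $1$ or $3$ must change names an odd number
of times. By Lemma~\ref{Ltorus}(a), all these changes occur on one
$\Sigma_i$, and every point visited has coordinates relative to the
center of $\Sigma_i$. An edge alters each coordinate by at most $1$,
and a change of name negates them all. Starting the walk at
$y\in\Sigma_i$ gives $2L=\|2y\|_\infty\le3$, which is false.
\end{proof}

\begin{proposition}
\label{Pyes}
If the zero-sum system has a solution in $\{-1,1\}$, then
$\ib_\FF(\overline H)\le k$.
\end{proposition}

\begin{proof}
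The maps of Lemma~\ref{Ltorus} fit together into a map
$\Phi:K\to S^{e-1}$ that equals $\phi_{w_i}$ on $\Sigma_i$. Attach
the matrix $\pm\Phi(x)\in\EE_k(\FF)$ to the vertex $x^\pm$. This
respects the identifications because $\Phi$ is odd on each
$\Sigma_i$. At each vertex choose a unit eigenvector for the largest
eigenvalue of its matrix. By Observation~\ref{Oeigen}, each edge
$x^+y^-$ has
\[
|p_{x^+}^*p_{y^-}|\le\frac k2\|\Phi(x)-\Phi(y)\|
\le\frac{k\eta}2=\frac1{2\Delta}.
\]
Proposition~\ref{Pdominant} applies.
\end{proof}

For use in the next section, we allow a different field and dimension
in the converse.

\begin{proposition}
\label{Pmap}
Let $\FF'$ be $\RR$ or $\CC$. If $\ib_{\FF'}(\overline H)\le l$, then
there is a map $f:K\to\EE_l(\FF')\setminus\{0\}$ that is affine on
each simplex and odd on each $\Sigma_i$.
\end{proposition}

\begin{proof}
By Proposition~\ref{Pequiv}, some $A\in\cW_{\FF'}(\overline H)$ is
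negative definite on the kernel of a matrix $P$ with $l$ rows. No
column $p_u$ of $P$ is zero, because $a_{uu}=0$. Put
$\Pi_u=p_up_u^*/(p_u^*p_u)$, define
\[
f(x)=\Pi_{x^+}-\Pi_{x^-}
\]
at lattice points, and extend affinely over simplices. The
identifications in Definition~\ref{DH} and the symmetry of the
triangulation make $f$ odd on each $\Sigma_i$.

Fix a simplex, and let $S$ and $T$ consist of the vertices $x^+$ and
$x^-$, respectively, as $x$ runs over its corners. These sets are
disjoint and completely joined in $H$, so $\overline H$ has no edge
between them. The Separation Lemma gives a matrix $Q$ with
\[
\tr(Qf(x))=\tr(Q\Pi_{x^+})-\tr(Q\Pi_{x^-})>0
\]
at every corner. The inequality then holds on the whole simplex, so
$f$ does not vanish there.
\end{proof}

\begin{proof}[Proof of Claim 2 of Theorem~\ref{Tmain}]
Given a zero-sum system, let $G=\overline H$. This graph can be built
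in polynomial time, and it has the required form by
Observation~\ref{OH}. If the system has a solution in $\{-1,1\}$,
then $\ib_\FF(G)\le k$ by Proposition~\ref{Pyes}.

Suppose conversely that $\ib_\FF(G)\le k$. Take
$f:K\to\RR^e\setminus\{0\}$ from Proposition~\ref{Pmap}, and let
$w_i$ be the degree of $f/\|f\|$ on $\Sigma_i$. An odd map between
spheres of equal dimension has odd degree, by Borsuk's theorem, so
$w_i$ is odd. A generic point of $S^{e-1}$ has at most one preimage
in each $(e-1)$-simplex of $\Sigma_i$, so $|w_i|\le b$. Finally,
$f/\|f\|$ extends over each copy of $W_s$, so its degrees on the
boundary components of that copy add up to $0$. Thus the $w_i$ solve
the system, and Proposition~\ref{Pzerosum} completes the proof.
\end{proof}

The case $k=2$ gives a limit on approximation.

\begin{corollary}
\label{Capprox}
Unless $\mathrm{P}=\mathrm{NP}$, none of $\ib_\RR$, $\ib_\CC$ and
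$\wmlt$ can be approximated in polynomial time within a factor
smaller than $3/2$.
\end{corollary}

\section{Beyond real weights}
\label{S6}

The real and Hermitian bounds have the same complexity, but
Example~\ref{E22} shows that they are different parameters. They
cannot differ by more than a factor of $2$.

\begin{observation}
For every graph $G$, $\ib_\RR(G)\le2\ib_\CC(G)$.
\end{observation}

\begin{proof}
Let $A=P^*P-N\in\cW_\CC(G)$ be as in Proposition~\ref{Pequiv}, where
$P$ has $k$ rows. The entrywise real part of $A$ lies in
$\cW_\RR(G)$. The real part of $P^*P$ is positive semidefinite of
rank at most $2k$, and that of $N$ is positive definite.
\end{proof}

\begin{theorem}
\label{Tfields}
For each $k\ge2$ there is a graph $G$ with $\alpha(G)=2$ and
$\ib_\CC(G)=k$ such that $l=\ib_\RR(G)$ satisfies
$\binom{l+1}2\ge k^2$. In particular, there is a graph with
$\alpha(G)=\ib_\CC(G)=2$ and $\ib_\RR(G)\ge3$.
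\end{theorem}

\begin{proof}
Apply Definition~\ref{DH} with $\FF=\CC$, so that $e=k^2-1$, to the
single equation $w_1+w_2=0$. Let $G=\overline H$. Then
$\ib_\CC(G)\le k$ by Proposition~\ref{Pyes}. If $\ib_{\FF'}(G)=l$,
Proposition~\ref{Pmap} gives an odd map from the $(e-1)$-sphere
$\Sigma_1$ to $\EE_l(\FF')\setminus\{0\}$. The Borsuk--Ulam theorem
then gives $\dim\EE_l(\FF')\ge k^2-1$. Over $\CC$ this says $l\ge k$,
and over $\RR$ it says $\binom{l+1}2\ge k^2$.
\end{proof}

\begin{remark}
Graphs with $\alpha(G)=2$ and arbitrarily large inertia bound were
already known, with far fewer vertices; see~\cite{CZ}. The point of
Theorem~\ref{Tfields} is the comparison between the two fields.
\end{remark}

\begin{question}
The supremum of $\ib_\RR(G)/\ib_\CC(G)$ lies between $3/2$ and $2$.
What is its value?
\end{question}

Our proof of $\ER$-hardness needs one star for each point that is
copied, while our proof for fixed $k$ gives only NP-hardness.

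\begin{question}
Is there a fixed $k$ for which deciding whether $\ib_\FF(G)\le k$ is
$\ER$-hard?
\end{question}

\begin{question}
Can the factor $3/2$ in Corollary~\ref{Capprox} be replaced by an
arbitrary constant?
\end{question}

\end{document}
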